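\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ut}{\tilde u}
\newcommand{\vt}{\tilde v}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Au}{\underline{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Logarithmic coarsening for the Cahn--Hilliard equation]{The logarithmic coarsening law for the Cahn--Hilliard equation and its hyperbolic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Langer's logarithmic coarsening law for the one-dimensional Cahn--Hilliard equation and for its hyperbolic relaxation, in the limit of small interface width $\e$ and with constants independent of the size of the system and of the number of layers. For almost every well-mixed initial pattern we follow the solution through the successive collisions, and we show that \emph{every} domain has length comparable with $\e\log t$. For an even potential and equal volume fractions, all lengths lie between $(\e/A)\log t$ and $15(\e/A)\log t$, up to an additive term fixed by the initial pattern, where $A^2=F''(1)$. For ergodic random patterns the same constants hold outside an asymptotically negligible part of the system. For the ODEs that govern the layers of the classic equation we also find a reversed maximum principle, which at critical concentration bounds the mean domain length by $C(\log t)^2$ for fixed $\e$ and all large times.
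\end{abstract}

\maketitle

\section{Introduction}
Phase separation in a one-dimensional binary mixture is described by
\begin{equation}\label{eq:CH}
 \tau u_{tt}+u_t=\mu_{xx},\qquad \mu:=-\e^2u_{xx}+F'(u).
\end{equation}
For $\tau=0$ this is the \emph{Cahn--Hilliard equation}, and for $\tau>0$ it is the \emph{hyperbolic relaxation} introduced by Galenko \cite{Gal}. We pose \eqref{eq:CH} on the circle $\T=\R/\Lambda\Z$. The relaxation time belongs to a fixed interval $[0,\tau_0]$ and may depend on $\e$. The potential is smooth and satisfies
\begin{equation}\label{eq:F}
 F(\pm1)=0,\qquad F''(\pm1)>0,\qquad F(u)>0\ \text{ for }u\ne\pm1,\qquad \liminf_{|u|\to\infty}F(u)>0 .
\end{equation}
We put $A_\pm:=\sqrt{F''(\pm1)}$, $\Ab:=\max A_\pm$ and $\Au:=\min A_\pm$.

For small $\e$, a solution of low energy consists of \emph{domains}, where $u\approx\pm1$, separated by thin transition layers. Such a state is metastable: the layers move exponentially slowly until a domain collapses, and then a longer period of slow motion begins. In 1971 Langer \cite{Lan} predicted that, as a result, the typical domain length grows like $\e\log t$. Kawasaki and Ohta \cite{KO} derived equations of motion for the layers, whose statistics were studied by Kawakatsu and Munakata \cite{KM}. Majumdar and Huse \cite{MH} reduced the late stage to a discrete rule: the shortest domain disappears, its two neighbors merge, and its mass is shared between its second neighbors. These works are formal or numerical; see also \cite{SW}, and \cite{HLL} for a recent numerical test of Langer's theory.

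Let us recall what has been proved. The slow motion of well-separated layers for $\tau=0$ was established in \cite{ABF,BX} by the dynamical approach of Carr and Pego \cite{CP}, and in \cite{BH,Gra} by energy methods. Folino, Lattanzio and Mascia extended both approaches to $\tau>0$ \cite{FLM1,FLM2}. In \cite{FLM2}, which is our starting point, they construct a slow channel that the solution can leave only when two layers have come close. Scholtes and Westdickenberg \cite{ScW}, building on Otto and Reznikoff \cite{OR}, treat data at a distance of order one from the slow manifold; relaxation to one or two layers is studied in \cite{OSW,BSW}. These results concern one metastable state, and give no law for the growth of the domains. The general estimate that does not depend on the size of the system is that of Kohn and Otto \cite{KoO}, a time-averaged upper bound of order $t^{1/3}$. For the Allen--Cahn equation more is known. Collisions are described in \cite{Che}, and the limiting rule creates no correlations between lengths, so that it leads to a solvable mean-field model \cite{CP2,GM}. The rule of Majumdar and Huse does not have this property.

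The difficult half of Langer's law is the upper bound. Metastability says that a domain of length $l$ survives for a time of about $e^{Al/\e}$. It does not prevent long chains of short domains from collapsing one after the other and leaving behind domains far longer than $\e\log t$. Our main result is that this does not happen. Suppose, to fix ideas, that $A_+=A_-=A$ and that in every interval the initial lengths of the two phases differ by at most $H$. We prove that, for almost every such pattern and in the limit $\e\to0$, the length $l$ of \emph{every} domain at time $t$ satisfies
\begin{equation}\label{eq:law}
 \frac{\e}{A}\log t\ \le\ l\ \le\ 15\,\frac{\e}{A}\log t+\frac43H ,
\end{equation}
until the right-hand side reaches $\Lambda/8$. Theorem \ref{thm:main} gives the statement for general potentials and volume fractions. Theorem \ref{thm:random} treats ergodic random patterns, for example independent exponential lengths, and gives the two-sided law with constants that depend on the distribution only through the volume fraction. In particular, the lengths divided by $\e\log t$ concentrate on a bounded interval. To our knowledge, no logarithmic upper bound independent of the system size was known, either for \eqref{eq:CH} or for the discrete rule.

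The main idea is to look at the primitive of $u$, which is close to a zigzag with slopes $\pm1$. In a collapse, two parallel sides of the zigzag merge at their center of mass. A long side is hard to move, and so the total displacement of a side is only logarithmic in its final length. On the other hand, in a well-mixed pattern a long side can be formed only by displacements proportional to its length. To apply this argument to \eqref{eq:CH} we have to follow the solution through every collision. We do so with a bound on the length of the trajectory, which comes from an inequality of \L ojasiewicz type related to the energy--dissipation estimates of \cite{OR}.

We stress the order of the limits. The constants in \eqref{eq:law} are universal, but $\e\to0$ is taken first, and we do not prove the law for \eqref{eq:CH} at fixed $\e$ in an infinite system. In that regime we treat the layer equations of \cite{KO,BX}. For them we prove a reversed maximum principle and deduce that, for independent and identically distributed lengths, the fraction of surviving layers is at least $c\,(1+\e\log(1+t))^{-2}$ for all $\e$ and $t$ (Theorem \ref{thm:ode}).

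The plan is the following. Section \ref{sec:prelim} introduces the collapse rule and contains the stationary estimates. In Section \ref{sec:slow} we follow the solution through a collision. Section \ref{sec:layers} contains the coarsening law and the comparison with the layer equations.

\section{Preliminaries}\label{sec:prelim}
In this section we describe the limiting patterns, the integrated equation and the profiles with small chemical potential. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(0,\Lambda)$, and $\|f\|_\e^2:=\|f\|^2+\e^2\|f_x\|^2$. Recall that $\|f\|_\infty^2\le C\e^{-1}\|f\|_\e^2$.

\subsection{Patterns and their collapse}
A \emph{pattern} is a function $v:\T\to\{\pm1\}$ with a finite number $N$ of jumps. We extend it periodically and call its jumps $h_i$, $i\in\Z$. The domain $I_i=(h_{i-1},h_i)$ has length $l_i$, sign $\sigma_i$ and \emph{weight} $s_i:=A_{\sigma_i}l_i$. A primitive of $v$ has the form $\vt(x)=\sigma_i(x-z_i)$ on $I_i$. We call $z_i$ the \emph{intercept} of $I_i$. Continuity of $\vt$ gives
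\begin{equation}\label{eq:z}
 h_i=\tfrac12(z_i+z_{i+1}),\qquad l_i=\tfrac12(z_{i+1}-z_{i-1}).
\end{equation}

Let $N\ge10$, and suppose that the smallest weight is attained by $I_j$ only. For $\theta\in[0,1]$ define $v^\theta$ and $\vt^\theta$ by keeping all the intercepts fixed except
\begin{equation}\label{eq:path}
 z_{j-1}^\theta=z_{j-1}+\frac{2\theta\, l_jl_{j+1}}{l_{j-1}+l_{j+1}},\qquad
 z_{j+1}^\theta=z_{j+1}-\frac{2\theta\, l_jl_{j-1}}{l_{j-1}+l_{j+1}} .
\end{equation}
The $j$-th domain of $v^\theta$ has length $(1-\theta)l_j$. Its neighbors are translated, and its second neighbors grow towards it. At $\theta=1$ the two intercepts in \eqref{eq:path} coincide, and $l_{j-2},\dots,l_{j+2}$ have been replaced by
\begin{equation}\label{eq:rule}
 l_{j-2}+\frac{l_jl_{j+1}}{l_{j-1}+l_{j+1}},\qquad l_{j-1}+l_{j+1},\qquad l_{j+2}+\frac{l_jl_{j-1}}{l_{j-1}+l_{j+1}} .
\end{equation}
This is the rule of \cite{MH}. We call $v^1$ the \emph{successor} of $v$, and $s_j$ the \emph{collapse time}.

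A pattern with $N\ge10$ is \emph{generic} if the rule can be iterated until eight domains are left, the smallest weight being attained only once at each step. Surviving domains never shrink, so the collapse times increase. For $s>0$ let $v_s$ be the pattern obtained by performing the collapses with time at most $s$, and let $N(s)\ge8$ be its number of domains. If $N(s)>8$, all the weights of $v_s$ exceed $s$.

\begin{lem}\label{lem:generic}
Fix an even $N\ge10$ and the total length of each phase. Then Lebesgue almost every vector $(l_1,\dots,l_N)$ defines a generic pattern.
\end{lem}
\begin{proof}
The vectors with two equal weights lie in finitely many hyperplanes. For each $j$ the map \eqref{eq:rule} is a submersion, as one sees by differentiating with respect to the lengths other than $l_j$ and $l_{j+1}$. It preserves the total length of each phase, so it remains a submersion when these are prescribed. Preimages of null sets under a submersion are null, and the claim follows by induction on $N$.
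\end{proof}

\subsection{The integrated equation}
We consider smooth global solutions of \eqref{eq:CH}. If $\tau>0$ we assume, as in \cite{FLM2}, that $u_t(\cdot,0)$ has zero mean, so that the mass is conserved. Let $\ut$ be a primitive of $u$ such that $\int_0^\Lambda\ut\,dx$ is constant in time. Then $\ut_t$ is periodic with zero mean, and
\begin{equation}\label{eq:int}
 \tau\ut_{tt}+\ut_t=\mu_x .
\end{equation}
The energy
\[
 \En(t):=E_\e[u(t)]+\frac\tau2\|\ut_t(t)\|^2,\qquad E_\e[u]:=\int_\T\Bigl(\frac{\e^2}2u_x^2+F(u)\Bigr)dx,
\]
satisfies $\En'=-\|\ut_t\|^2$. Let $c_0:=\int_{-1}^1\sqrt{2F}$. We use the one-dimensional case of the Modica--Mortola theorem \cite{Mod}: if $E_\e[u^\e]\le C\e$, then $u^\e$ is bounded in $L^\infty$, a subsequence converges in $L^1$ to a pattern with some number $n$ of jumps, and $\liminf E_\e[u^\e]/\e\ge nc_0$ along it.

A family of solutions $u=u^\e$ is \emph{well prepared around} a pattern $v$ with $N$ jumps if
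\[
 u^\e(\cdot,0)\to v\ \text{ in }L^1(\T),\qquad \limsup_{\e\to0}\En(0)/\e\le Nc_0 .
\]
Data obtained by gluing standing waves at the points $h_i$, with zero initial velocity, are an example. We normalize the primitives so that $\ut(\cdot,0)\to\vt$.

\subsection{Approximate metastable states}
Let $U$ be a smooth function on $\T$ that changes sign, and put $g:=-\e^2U''+F'(U)$. We call \emph{cells} the arcs $J_i$ between consecutive zeros of $U$. The cell $J_i$ has a sign $\sigma_i$ and a weight $\hat s_i:=A_{\sigma_i}|J_i|$. We choose a maximum point $x_i$ of $|U|$ in $J_i$ and set $\xi_i:=F(U(x_i))$. These numbers play the role of the quantities $\alpha^i$ in \cite{CP,BX,FLM2}.

\begin{lem}\label{lem:static}
Given $\Lambda,C_0>0$ and $\lambda\in(0,1)$, there are $\gamma,C>0$ with the following property. If $E_\e[U]\le C_0\e$ and $\e+\|g\|_\infty\le\gamma$, then the zeros of $U$ are simple, their number $n$ satisfies $(n-\frac12)c_0\e\le E_\e[U]$, and
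\begin{gather}
 |E_\e[U]-nc_0\e|\le C\Bigl(\|g\|^2+\e\sum_i\xi_i\Bigr),\label{eq:st1}\\
 e^{-\hat s_i/\e}\le C\bigl(\xi_i+\e^{-1}\|g\|^2\bigr),\qquad \xi_i\le C\bigl(e^{-\lambda\hat s_i/\e}+\|g\|_\infty^2\bigr),\label{eq:st2}\\
 |U(x)-U(x_i)|\le C\bigl(\|g\|_\infty+e^{-\lambda\Au\dist(x,\partial J_i)/\e}\bigr)\qquad\text{for }x\in J_i .\label{eq:st3}
\end{gather}
Moreover, $\xi_i$ is comparable with $(1-|U(x_i)|)^2$.
\end{lem}
\begin{proof}
We use the variable $y=x/\e$. Let $\Phi$ be the increasing solution of $\Phi''=F'(\Phi)$ with $\Phi(0)=0$ and $\Phi(\pm\infty)=\pm1$. Both $\Phi'$ and $1-|\Phi|$ are comparable with $e^{-A_\pm|y|}$ for $\pm y\ge0$. On $J_i$ put $V(y):=\Phi(\sigma_i\dist(y,\partial J_i))$.

If $\gamma\to0$, every sequence of translates of $U$ has a subsequence converging in $C^1_{\rm loc}$ to a bounded solution of $U''=F'(U)$ with finite energy, that is, to $\pm1$ or to a translate of $\Phi(\pm y)$. Hence, for small $\gamma$, the zeros are simple, the cells are as long as we wish, and $Z:=U-V$ is uniformly as small as we wish. The bound on $n$ and the last assertion follow.

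Consider a positive cell $J=(0,\ell)$, and write $A=A_+$; negative cells are treated in the same way. The operator $-\partial_y^2+F''(\Phi)$ on $(0,\infty)$, with a Dirichlet condition, has essential spectrum $[A^2,\infty)$. Its quadratic form equals $\int\Phi'^2\,((Z/\Phi')')^2$, so it has no eigenvalue $\le0$ and is coercive. A partition of unity shows that $-\partial_y^2+F''(V)$ is coercive on $H^1_0(J)$, uniformly for large $\ell$. Since $-V''+F'(V)=2\Phi'(\ell/2)\delta_{\ell/2}$, testing the difference of the two equations with $Z$ gives
\begin{equation}\label{eq:Z}
 \|Z\|_{H^1(J)}\le C\bigl(\|g\|_{L^2(J)}+e^{-A\ell/2}\bigr).
\end{equation}
The energies of $U$ and $V$ on $J$ differ by $2\Phi'(\ell/2)Z(\ell/2)+O(\|Z\|^2_{H^1})$, and the energy of $V$ is $2\int_0^1\sqrt{2F}+O(e^{-A\ell})$. Summing over the cells and returning to the variable $x$, we get \eqref{eq:st1} with $e^{-\hat s_i/\e}$ in place of $\xi_i$. Thus \eqref{eq:st1} will follow from \eqref{eq:st2}.

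At a large fixed distance from $\partial J$, the function $W:=1-U$ solves $-W''+qW=-g$ with $\lambda^2A^2\le q\le2A^2$. The maximum principle gives $|W|\le C(\|g\|_\infty+e^{-\lambda A\dist(y,\partial J)})$. At a maximum point of $U$ we have $F'(U)\le g$, so $\min W\ge-C\|g\|_\infty$. Therefore $|\min W|\le C(\|g\|_\infty+e^{-\lambda A\ell/2})$. This proves \eqref{eq:st3} and the second part of \eqref{eq:st2}.

For the first part we may assume $\|g\|_{L^2(J)}\le c_1e^{-A\ell/2}$, with $c_1\le1$ to be chosen. By \eqref{eq:Z}, $|Z|\le Ce^{-A\ell/2}$. Hence there is $R$, independent of $c_1$, such that $W\ge e^{-A\ell/2}$ for $|y-\ell/2|\ge R$. On the remaining interval the equation for $W$ gives $W\ge ce^{-A\ell/2}-C\|g\|_{L^2(J)}$. For small $c_1$ we obtain $\min W\ge c'e^{-A\ell/2}$, as required.
\end{proof}

The next lemma relates the numbers $\xi_i$ to the flux.

\begin{lem}\label{lem:balance}
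In the setting of Lemma \ref{lem:static}, with $\gamma$ small enough, let $g=m+r$ and
\[
 X:=\|m'\|+\e^{-1/2}\|r\|+\|r\|_\infty .
\]
Suppose that $e^{-\lambda\hat s_i/\e}\le\eta$ for at least one cell of each sign, and that $X+\eta\le1$. Then
\begin{gather}
 \|g\|_\infty+\|m\|_\infty+\max_i\xi_i\le C(X+\eta),\label{eq:bal1}\\
 \int_{J_i}m'\,dx=\frac{\sigma_i}2(\xi_{i-1}-\xi_{i+1})+O\bigl(\e^{1/2}X+\e^{-1/2}\|r\|+(X+\eta)^{3/2}\bigr).\label{eq:bal2}
\end{gather}
\end{lem}
\begin{proof}
The function $F(U)-\e^2U'^2/2$ has derivative $gU'$ and equals $\xi_i$ at $x_i$. Since $\|U'\|\le C\e^{-1/2}$,
\begin{equation}\label{eq:first}
 \xi_k-\xi_i=\int_{x_i}^{x_k}mU'\,dx+O(\e^{-1/2}\|r\|)=m(0)\bigl(U(x_k)-U(x_i)\bigr)+O(X),
\end{equation}
where the second equality comes from an integration by parts. Taking the two cells of the hypothesis and using \eqref{eq:st2}, we find $\|m\|_\infty\le C(X+\eta+\|g\|_\infty^2)$. The last term can be absorbed, because $\|g\|_\infty\le\gamma$ and $\|g\|_\infty\le\|m\|_\infty+X$. Then \eqref{eq:first} bounds every $\xi_k$, and \eqref{eq:bal1} follows.

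Let $h$ be the zero between $J_i$ and $J_{i+1}$. By \eqref{eq:st3},
\[
 \Bigl|\int_{x_i}^h(m-m(h))U'\,dx\Bigr|=\Bigl|\int_{x_i}^hm'\,(U-U(x_i))\,dx\Bigr|\le CX\bigl(\|g\|_\infty+\e^{1/2}\bigr),
\]
and similarly on $(h,x_{i+1})$. Also $U(x_{i+1})-U(x_i)=-2\sigma_i+O((X+\eta)^{1/2})$. So the first equality in \eqref{eq:first} gives $m(h)=\frac12\sigma_i(\xi_i-\xi_{i+1})$, up to the error in \eqref{eq:bal2}. Subtracting the values at the two ends of $J_i$ completes the proof.
\end{proof}

\section{Slow dynamics through a collision}\label{sec:slow}
Throughout this section $v$ is a pattern with $N\ge10$ domains whose smallest weight is attained only by $I_j$, and $u=u^\e$ is well prepared around $v$. We show that the solution follows the path \eqref{eq:path} to its end. Constants may depend on $v$, and $\e$ is small.

\subsection{Estimates in the channel}
Fix a small $\delta\in(0,s_j/2)$ and $\lambda\in(0,1)$ such that
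\begin{equation}\label{eq:param}
 \lambda s_j>s_j-\delta,\qquad \lambda s_i>s_j+2\delta\quad\text{for }i\ne j .
\end{equation}
Put $T:=e^{(s_j+\delta)/\e}$ and $\eta:=e^{-(s_j+2\delta)/\e}$, so that $T\eta\to0$. Our \emph{channel} is the set $\mathcal Z$ of functions at $L^2$-distance at most $\rho$ from $\{\vt^\theta:0\le\theta\le1\}$. It contains the collision.

We choose $\rho$ as follows. On each of the $N-3$ domains $I_i$ with $i\ne j,j\pm1$, all the patterns $v^\theta$ equal $\sigma_i$. Choose compact arcs $B_i\subset I_i$ with $\lambda A_{\sigma_i}|B_i|\ge s_j+2\delta$. Suppose that $\ut(k)\in\mathcal Z$ and $|t-k|\le1$, so that $\|\ut(t)-\ut(k)\|\le C\e^{1/2}$. Let $\|U-u(t)\|\le\e^{1/4}$. If $\rho$ is small, testing with fixed bump functions shows that $U$ takes the sign $\sigma_i$ in $B_i$ and in both components of $I_i\setminus B_i$. This accounts for $N-4$ zeros between consecutive arcs. If the zeros are simple, each $B_i$ that contains one accounts for two more. So, if $U$ has at most $N$ zeros, at most two arcs contain zeros. Each sign occurs in at least three arcs, and we conclude:
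\begin{equation}\label{eq:long}
 \text{if $U$ has at most $N$ zeros, all simple, then $e^{-\lambda\hat s_i/\e}\le\eta$ for a cell of each sign.}
\end{equation}
We also fix a smooth periodic $\chi$, with $\chi'$ supported in two arcs $B_i$ of opposite signs, such that $\langle\chi',v^\theta\rangle=1$. We take $\rho$ so small that $\langle\chi',u(t)\rangle\ge\frac12$ for $t$ as above.

We discretize time. Let $\omega\ge0$ be smooth and supported in $(-1,1)$, with $\sum_k\omega(t-k)=1$. Then $\int\omega=1$ and $\omega'^2\le C\omega$. For $k\ge1$ put $\omega_k(t):=\omega(t-k)$ and
\[
 d_k^2:=\En(k-1)-\En(k+1),\qquad U_k:=\int\omega_ku\,dt,\qquad m_k:=\int\omega_k\mu\,dt .
\]
By \eqref{eq:int}, $m_k'=\int(\omega_k-\tau\omega_k')\ut_t\,dt$. Hence
\begin{equation}\label{eq:mk}
 \|m_k'\|\le Cd_k,\qquad \bigl\|\ut(k)-\ut(0)-(m_1'+\dots+m_k')\bigr\|\le C\e^{1/2}.
\end{equation}
We call the index $k$ \emph{quiet} if $d_k\le\e^4$.

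\begin{lem}\label{lem:quiet}
Let $k$ be quiet and $\ut(k)\in\mathcal Z$. Then $U_k$ has $n\le N$ zeros, all simple, and
\begin{equation}\label{eq:q1}
 |\En(t)-nc_0\e|\le C\e(d_k+\eta)\qquad\text{for }|t-k|\le1 .
\end{equation}
The cells of $U_k$ satisfy
\begin{gather}
 e^{-\hat s_i/\e}\le C(d_k+\eta),\qquad 0\le\xi_i\le Ce^{-\lambda\hat s_i/\e}+C(d_k+\eta)^2,\label{eq:q2}\\
 \int_{J_i}m_k'\,dx=\frac{\sigma_i}2(\xi_{i-1}-\xi_{i+1})+O\bigl(\e^{1/2}(d_k+\eta)\bigr).\label{eq:q3}
\end{gather}
\end{lem}
\begin{proof}
We drop the index $k$. Put $\zeta:=u-U$ and $\tilde\zeta:=\ut-\int\omega\ut\,dt$. The function $\tilde\zeta$ is periodic and $\|\tilde\zeta\|\le Cd$, so $\|\zeta\|^2\le Cd\,\|\zeta_x\|$. Multiply \eqref{eq:int} by $\omega\tilde\zeta$ and integrate. After an integration by parts in time, the left-hand side is $O(d^2)$. Since $\int\omega\zeta\,dt=0$, the right-hand side equals
\[
 -\int\omega\bigl(\e^2\|\zeta_x\|^2+\langle F'(u)-F'(U),\zeta\rangle\bigr)dt .
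\]
By Young's inequality, $\int\omega\|\zeta\|_\e^2\,dt\le C\e^{-2}d^2$.

We have $-\e^2U''+F'(U)=m+r$ with $r=F'(U)-\int\omega F'(u)\,dt$. In the Taylor expansions about $U$ the linear terms have zero average in time. Thus
\[
 \|r\|_\infty\le C\int\omega\|\zeta\|_\infty^2\,dt\le C\e^{-3}d^2\le C\e d,\qquad |\En(t)-E_\e[U]|\le C\e^{-2}d^2\le C\e d .
\]
In particular $X\le Cd$. The mean of $g=m+r$ is that of $F'(U)$, which is $O(\e^{1/2})$ because $F'^2\le CF$ on bounded sets. So $\|g\|_\infty$ is small and Lemma \ref{lem:static} applies. It gives $n\le N$, since $\En\le(Nc_0+o(1))\e$. By \eqref{eq:long}, Lemma \ref{lem:balance} applies too. Now \eqref{eq:q1} and \eqref{eq:q2} follow by inserting \eqref{eq:bal1} in \eqref{eq:st1} and \eqref{eq:st2}, and \eqref{eq:q3} is \eqref{eq:bal2}.
\end{proof}

For larger $d_k$ the layers may oscillate by more than their width, and time averages are no longer useful. We select a single time instead.

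\begin{lem}\label{lem:middle}
Let $\e^4<d_k\le\e^{4/5}$ and $\ut(k)\in\mathcal Z$. Then there is an integer $n\le N$ such that $|\En(t)-nc_0\e|\le C\e^{1/4}d_k$ for $|t-k|\le1$.
\end{lem}
\begin{proof}
Again we drop $k$. Let $\bar\mu(t)$ be the mean of $\mu$, and put $S:=(1-\e^2\partial_x^2)^{-1}$ and $w:=S(\mu-\bar\mu)$. The primitive $\psi$ of $\ut_t$ with zero mean solves $\tau\psi_t+\psi=\mu-\bar\mu$. Hence
\[
 \int\omega\|w\|_\e^2\,dt=\int(\omega-\tau\omega')\langle w,\psi\rangle\,dt-\tau\int\omega\langle w_t,\psi\rangle\,dt .
\]
Since $\|u_x\|\le C\e^{-1/2}$ and $\|\psi\|_{H^1}\le C\|\ut_t\|$,
\[
 |\langle w_t,\psi\rangle|=|\langle\mu_t,S\psi\rangle|=\bigl|\bigl\langle\ut_t,\bigl(\psi+(F''(u)-1)S\psi\bigr)_x\bigr\rangle\bigr|\le C\e^{-1/2}\|\ut_t\|^2 .
\]
Using $\omega'^2\le C\omega$ we obtain
\begin{equation}\label{eq:w}
 \int\omega\|w\|_\e^2\,dt\le C\e^{-1/2}d^2 .
\end{equation}
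Next we multiply \eqref{eq:int} by $\chi u$. This gives
\[
 \bar\mu\,\langle\chi',u\rangle=-(1+\tau\partial_t)\langle\chi u,\ut_t\rangle-\langle\chi'u,\mu-\bar\mu\rangle+\int_\T\chi'\Bigl(F(u)-\frac{\e^2}2u_x^2-\frac\tau2\ut_t^2\Bigr)dx .
\]
The last two terms are $O(\|w\|_\e+\e)$. Since $\bar\mu$ is the mean of $F'(u)$, we have $|\bar\mu'|\le C\e^{-1/2}\|\ut_t\|$. Multiplying by $\omega\bar\mu$ and integrating by parts in time, we get
\begin{equation}\label{eq:mean}
 \int\omega\bar\mu^2\,dt\le C(\e^{-1/2}d^2+\e^2).
\end{equation}

By \eqref{eq:w} and \eqref{eq:mean}, there is a time in $(k-1,k+1)$ at which $\|w\|_\e+\|\ut_t\|\le C\e^{-1/4}d$ and $|\bar\mu|\le C(\e^{-1/4}d+\e)$. At that time put $U:=u-w$. Then
\[
 g:=-\e^2U''+F'(U)=\bar\mu+r,\qquad r=w+F'(u-w)-F'(u)=O(|w|).
\]
With $m=\bar\mu$ we have $X\le C\e^{-3/4}d\le C\e^{1/20}$. Moreover $E_\e[U]-E_\e[u]=-\langle\mu,w\rangle+O(\|w\|_\e^2)=O(\|w\|_\e^2)$, so $|\En(t)-E_\e[U]|\le C\e^{-1/2}d^2=o(\e)$ for $|t-k|\le1$. As before, Lemmas \ref{lem:static} and \ref{lem:balance} apply and $n\le N$. By \eqref{eq:bal1}, $|\bar\mu|+\sum\xi_i\le C\e^{-3/4}d$. The first bound on $\bar\mu$ gives $\|g\|^2\le C(\e^{-1/2}d^2+\e|\bar\mu|)$. Thus \eqref{eq:st1} yields
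\[
 |\En(t)-nc_0\e|\le C(\e^{-1/2}d^2+\e^{1/4}d)\le C\e^{1/4}d .\qedhere
\]
\end{proof}

We can now bound the length of the trajectory in the channel.

\begin{prop}\label{prop:length}
Let $\mathcal K:=\{k\ge1:\ut(k)\in\mathcal Z\}$ and $\eta\le\beta\le\e^4$. Then
\[
 \sum_{k\in\mathcal K,\ d_k>\e^4}d_k\le C\e^{1/5},\qquad
 \sum_{k\in\mathcal K,\ \beta\le d_k\le\e^4}d_k\le C\e\log\frac1\beta,\qquad
 \sum_{k\in\mathcal K,\ k\le T}d_k\le C .
\]
\end{prop}
\begin{proof}
Since $\sum d_k^2\le C\e$, the terms with $d_k>\e^{4/5}$ contribute at most $C\e^{1/5}$. Consider a set of indices with $b\le d_k\le2b$, such that on each interval $[k-1,k+1]$ the energy is within $G$ of one of the levels $nc_0\e$, $0\le n\le N$. The energy is monotone and the intervals overlap at most twice. Hence $\sum d_k^2\le4(N+1)G$ and $\sum d_k\le CG/b$ over this set.

By Lemma \ref{lem:middle}, each dyadic range between $\e^4$ and $\e^{4/5}$ therefore contributes at most $C\e^{1/4}$. By \eqref{eq:q1}, each dyadic range between $\beta$ and $\e^4$ contributes at most $C\e$. This proves the first two bounds. For the third, take $\beta=\eta$ and use $T\eta\to0$.
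\end{proof}

\subsection{The collapse of the shortest domain}
\begin{thm}\label{thm:collapse}
For every small $\delta>0$ the following hold as $\e\to0$.
\begin{enumerate}
\item[(i)] $u(\cdot,t)\to v$ in $L^1(\T)$, uniformly for $0\le t\le e^{(s_j-\delta)/\e}$.
\item[(ii)] There are times $t_\e\le e^{(s_j+\delta)/\e}$ such that $u(\cdot,t_\e+\cdot)$ is well prepared around the successor $v^1$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $\theta_0<1$ with $a:=(1-\theta_0)s_j<s_j/6$, and let $\Gamma:=\{\vt^\theta:0\le\theta\le\theta_0\}$. If $\rho_0\le\rho/2$ is small, a pattern with at most $N$ jumps whose primitive is within $\rho_0$ of $\Gamma$ has exactly $N$ jumps, close to those of some $v^\theta$ with $\theta\le\theta_0$. In particular, its lengths are bounded below and its weights satisfy the second inequality in \eqref{eq:param}. Let $k_1$ be the first integer such that $\dist(\ut(k_1),\Gamma)\ge\rho_0$ or $k_1\ge T/2$. Since $\|\ut(k+1)-\ut(k)\|\le C\e^{1/2}$, all the indices $1\le k\le k_1$ belong to $\mathcal K$.

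\emph{Step 1: the path.} Put $\vartheta_k:=d_1+\dots+d_k$. By Proposition \ref{prop:length}, $\vartheta_{k_1}\le C$. Let $Y^\e:[0,\vartheta_{k_1}]\to L^2$ be piecewise affine with $Y^\e(\vartheta_k)=\ut(0)+m_1'+\dots+m_k'$. By \eqref{eq:mk}, these curves are uniformly Lipschitz and $Y^\e(\vartheta_k)-\ut(k)\to0$ uniformly in $k$. The functions $\ut(k)$ lie in a compact set. So every sequence $\e\to0$ has a subsequence along which $\vartheta_{k_1}$ converges and $Y^\e$ converges uniformly to a Lipschitz curve $Y$.

By the energy bound, $Y(\vartheta)$ is the primitive of a pattern with at most $N$ jumps, and hence with exactly $N$. Its intercepts $z_i(\vartheta)$ are Lipschitz, and $\partial_\vartheta Y=-\sigma_iz_i'$ on the domain $I_i(\vartheta)$. The indices that are not quiet occupy a set of parameters of measure $O(\e^{1/5})$. For quiet $k$, the function $U_k$ has at most $N$ zeros, and it has a primitive within $o(1)$ of $Y^\e(\vartheta_k)$. Therefore it has $N$ cells, which converge to the domains of $Y$, uniformly in $k$. We write $\xi_i^k$ for the corresponding numbers $\xi_i$.

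Sum \eqref{eq:q3} over the quiet indices with $\vartheta_k$ in a given interval $(\vartheta',\vartheta'')$. The errors add up to $O(\e^{1/2})$. The derivatives $\partial_\vartheta Y^\e$ converge weakly in $L^2$, and the characteristic functions of the cells converge strongly. Hence
\begin{equation}\label{eq:limit}
 \int_{\vartheta'}^{\vartheta''}l_iz_i'\,d\vartheta=\lim_{\e\to0}\frac12\sum_k\bigl(\xi^k_{i+1}-\xi^k_{i-1}\bigr).
\end{equation}
For $i\ne j$, \eqref{eq:q2} gives $\sum_k\xi_i^k\le C(T\eta+\e^4)\to0$. It follows that $z_i$ is constant for $i\ne j\pm1$, and that
\[
 l_{j-1}z'_{j-1}=-l_{j+1}z'_{j+1}\ge0 .
\]
By \eqref{eq:z}, the lengths $l_{j\pm1}$ are constant. Thus $Y(\vartheta)=\vt^{\theta(\vartheta)}$, where $\theta$ is continuous and nondecreasing, with $\theta(0)=0$ and $\theta<1$.

\emph{Step 2: the time scale.} Consider only the indices $k\le e^{(s_j-\delta)/\e}$. On a compact interval of parameters where $\lambda(1-\theta)s_j>s_j-\delta$, estimate \eqref{eq:q2} also gives $\sum_k\xi_j^k\to0$, so $\theta$ is constant there by \eqref{eq:limit}. In view of \eqref{eq:param}, $\theta$ vanishes on this whole part of the curve. The subsequence was arbitrary, so $k_1>e^{(s_j-\delta)/\e}$ for small $\e$, and $\ut(t)\to\vt$ uniformly up to that time. With compactness in $L^1$, this proves (i).

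Since $\vartheta_{k_1}\le C$, some $k\le e^{s_j/2\e}$ has $d_k\le Ce^{-s_j/2\e}$. By \eqref{eq:q1} and the monotonicity of $\En$,
\begin{equation}\label{eq:above}
 \En(k_1-1)\le Nc_0\e+Ce^{-s_j/2\e}.
\end{equation}
For quiet $k\le k_1$, the $j$-th cell has weight at most $s_j+o(1)$. So \eqref{eq:q2} gives $d_k\ge e^{-(s_j+\delta/2)/\e}$ for all $k\le k_1$, and $k_1\le Ce^{(s_j+\delta/2)/\e}<T/2$. Consequently $\dist(\ut(k_1),\Gamma)\ge\rho_0$, and every limit curve ends at some $\theta>\theta_0$. Using \eqref{eq:q2} once more, we get $d_{k_1}\ge e^{-a/\e}$ for small $\e$. Together with \eqref{eq:above}, this gives
\begin{equation}\label{eq:below}
 \En(k_1+1)\le Nc_0\e-\tfrac12e^{-2a/\e},\qquad \|\ut(k_1)-\vt^1\|\le Ca+o(1).
\end{equation}

\emph{Step 3: the collision.} Let $\beta:=e^{-3a/\e}$. Let $k_2$ be the first integer after $k_1$ such that $d_{k_2}<\beta$ or $\ut(k_2)\notin\mathcal Z$. By Proposition \ref{prop:length},
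\[
 \sum_{k_1\le k<k_2}d_k\le Ca+o(1),
\]
where $C$, like the constant in \eqref{eq:below}, does not depend on $a$. Hence $k_2\le k_1+C/\beta\le T$ and $\|\ut(k_2)-\vt^1\|\le Ca+o(1)$. If $a$ is small, $\ut(k_2)$ is thus in $\mathcal Z$, and so $d_{k_2}<\beta$. By \eqref{eq:q1}, $\En(k_2)$ is within $C\e\beta$ of $nc_0\e$ for an even $n\le N$. The value $n=N$ is excluded by \eqref{eq:below}. Therefore
\[
 \En(k_2)\le(N-2)c_0\e+o(\e).
\]
We obtain (ii) by taking $t_\e=k_2$ and letting $a\to0$ sufficiently slowly with $\e$.
\end{proof}

Applying the theorem to each successor in turn, we arrive at the following description.

\begin{cor}\label{cor:sequence}
Let $u^\e$ be well prepared around a generic pattern $v$. If $s>0$ is not a collapse time and $N(s)>8$, then
\[
 u^\e(\cdot,e^{s/\e})\to v_s\ \text{ in }L^1(\T),\qquad \En(e^{s/\e})/\e\to N(s)c_0 .
\]
\end{cor}

\section{Layer dynamics and the coarsening law}\label{sec:layers}
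We now estimate the lengths of the domains of $v_s$. From here on, no constant depends on $\Lambda$ or on $N$.

\subsection{Main result}
We say that a pattern is \emph{$(\kappa,H)$-mixed}, where $\kappa\ge1$, if for every interval $I\subset\R$
\[
 |I\cap\{v=\pm1\}|\le\kappa\,|I\cap\{v=\mp1\}|+H .
\]
We set
\begin{equation}\label{eq:K}
 B:=2(1+\kappa)\,\Ab/\Au,\qquad K:=\tfrac43B\log(4B).
\end{equation}
If $A_+=A_-$ and $\kappa=1$, then $K=\frac{16}3\log16<14.8$. Each layer carries the energy $c_0\e$, so the mean domain length of a solution is measured by $\mathcal L_\e(t):=c_0\e\Lambda/\En(t)$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:F} and $0\le\tau\le\tau_0$. Let $v$ be generic and $(\kappa,H)$-mixed, and let $u^\e$ be well prepared around $v$. Suppose that $s>0$ is not one of the finitely many collapse times, and that
\[
 L(s):=\frac{Ks}{\Ab}+\frac43H<\frac\Lambda8 .
\]
Then $u^\e(\cdot,e^{s/\e})$ converges in $L^1(\T)$ to a pattern all of whose domains have lengths in $[s/\Ab,L(s)]$. Moreover,
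\[
 \frac s{\Ab}\le\lim_{\e\to0}\mathcal L_\e(e^{s/\e})\le L(s).
\]
\end{thm}

With Lemma \ref{lem:generic} and $s=\e\log t$, this is \eqref{eq:law}. The proof rests on an estimate for the displacement of the intercepts. Fix $s>0$ and define
\[
 D(l):=\frac2{\Au}\int_0^l\min\Bigl\{\Ab,\frac sy\Bigr\}dy .
\]
This function is increasing and concave. For $l\ge s/\Ab$ it equals $(2s/\Au)(1+\log(\Ab l/s))$. From $1+\log y\le y/(4B)+\log(4B)$ we get
\begin{equation}\label{eq:D}
 (1+\kappa)D(l)\le\frac l4+\frac34\,\frac{Ks}{\Ab}\qquad\text{for }l\ge s/\Ab .
\end{equation}

A collapse deletes two jumps and moves two others, so every jump of $v_s$ comes from a jump of $v$. If the ends of a domain $I$ of $v_s$ come from $h_{a-1}$ and $h_b$, we call $(h_{a-1},h_b)$ the \emph{block} of $I$. The blocks tile the circle. Let $P(I)$ be the length of the part of the block where $v$ has the sign of $I$, and let $Q(I)$ be the length of the rest.

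\begin{prop}\label{prop:block}
Let $v$ be generic. Let $I$ be a domain of $v_s$ of length $l$, whose two neighbors have lengths at most $l^*$. Then
\[
 Q(I)\le D(l),\qquad |P(I)-l|\le D(l^*).
\]
\end{prop}
\begin{proof}
Follow the domain that lies on a given side of a surviving jump. Its length never decreases, and its intercept changes only when it merges with another domain. Suppose that it has length $p$ and merges with a domain of length $q$, in a collapse at time $s'\le s$. The collapsing domain has the smallest weight, so $s'\le\Ab p$, and its length is at most $s'/\Au$. By \eqref{eq:path}, the intercept moves by at most
\[
 \frac{2s'}{\Au}\,\frac q{p+q}\le\frac2{\Au}\int_p^{p+q}\frac{s'}y\,dy\le D(p+q)-D(p).
\]
The intervals $(p,p+q)$ of successive mergers are disjoint. Hence the total displacement is at most the value of $D$ at the final length.

By \eqref{eq:z}, in terms of the lengths and intercepts of $v$,
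\begin{align*}
 P(I)&=l_a+l_{a+2}+\dots+l_b=\tfrac12(z_{b+1}-z_{a-1}),\\
 Q(I)&=l_{a+1}+l_{a+3}+\dots+l_{b-1}=\tfrac12(z_b-z_a).
\end{align*}
Both $z_a$ and $z_b$ end at the intercept of $I$, and each has moved by at most $D(l)$. This bounds $Q(I)$. The numbers $z_{a-1}$ and $z_{b+1}$ end at the intercepts of the two neighbors, which differ by $2l$, and each has moved by at most $D(l^*)$. This bounds $P(I)-l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be a longest domain of $v_s$, and let $l$ be its length. Proposition \ref{prop:block} with $l^*=l$ and the mixing condition give
\[
 l-D(l)\le P(I)\le\kappa Q(I)+H\le\kappa D(l)+H .
\]
By \eqref{eq:D}, $l\le L(s)$; this is trivial if $l<s/\Ab$. Since $L(s)<\Lambda/8$, we have $N(s)>8$. Hence all the weights of $v_s$ exceed $s$, and Corollary \ref{cor:sequence} gives the result.
\end{proof}

\subsection{Random patterns}
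Let $(l_i)_{i\in\Z}$ be positive random variables. We assume that the sequence of pairs $(l_{2i-1},l_{2i})$ is stationary and ergodic, that $\mathbb E\,l_1$ and $\mathbb E\,l_2$ are finite, and that the finite-dimensional distributions have densities. For even $N$, let $v^{(N)}$ be the pattern with lengths $l_1,\dots,l_N$ and signs $+,-,+,\dots$ on the circle of length $\Lambda_N=l_1+\dots+l_N$. By Lemma \ref{lem:generic}, almost surely all the patterns $v^{(N)}$ with $N\ge10$ are generic. Let $\kappa$ be the larger of the two ratios of $\mathbb E\,l_1$ and $\mathbb E\,l_2$, and define $K$ by \eqref{eq:K}.

\begin{thm}\label{thm:random}
Let $K'>K$. Let $f_N(s)$ be the fraction of the circle covered by the domains of $v_s^{(N)}$ that are longer than $K's/\Ab$. Then, almost surely,
\begin{equation}\label{eq:tail}
 \lim_{s\to\infty}\limsup_{N\to\infty}f_N(s)=0 .
\end{equation}
Moreover, there is $s_0$ such that, almost surely, for each $s\ge s_0$ and all sufficiently large $N$, every family of solutions well prepared around $v^{(N)}$ satisfies
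\begin{equation}\label{eq:randomlaw}
 \frac s{\Ab}\le\liminf_{\e\to0}\mathcal L_\e(e^{s/\e})\le\limsup_{\e\to0}\mathcal L_\e(e^{s/\e})\le\frac{K's}{\Ab}.
\end{equation}
\end{thm}
\begin{proof}
Call a domain \emph{long} if its length $l$ exceeds $K's/\Ab$. Define $q>1$ by $1/q=\frac14+\frac34K/K'$. By \eqref{eq:D}, a long domain satisfies $q(1+\kappa)D(l)\le l$. Call it \emph{leading} if both its neighbors have length at most $ql$. From any other long domain, we reach a leading one by moving in one direction through domains whose lengths increase at each step by a factor larger than $q$. So the total length of the long domains is at most $1+2/(q-1)$ times that of the leading ones.

Let $I$ be leading. By concavity $D(ql)\le qD(l)$, and Proposition \ref{prop:block} gives
\[
 P(I)\ge l-qD(l)\ge\max\bigl\{l/2,\ q\kappa D(l)\bigr\}\ge\max\bigl\{l/2,\ q\kappa\,Q(I)\bigr\}.
\]
Call a run of consecutive indices \emph{unbalanced} if, in it, one phase has at least $q\kappa$ times the length of the other. We have shown that the block of $I$ is unbalanced and has length at least $l/2\ge s/\Ab$. Since the blocks are disjoint, it remains to bound the total length of such blocks.

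Let $\mathbf 1_i(s)$ be the indicator of the event that $i$ belongs to an unbalanced run in $\Z$ of length at least $s/\Ab$. By the ergodic theorem, almost surely only finitely many unbalanced runs contain a given index. By dominated convergence,
\[
 e(s):=\mathbb E\bigl[l_1\mathbf 1_1(s)+l_2\mathbf 1_2(s)\bigr]\to0\qquad\text{as }s\to\infty .
\]
Again by the ergodic theorem, almost surely $\sum_{i=1}^Nl_i\mathbf 1_i(s)\le\frac N2e(\lfloor s\rfloor)+o(N)$ for every $s\ge1$. This accounts for all the blocks in question, except possibly one that contains both $l_N$ and $l_1$. In any run of $n$ indices within $\{1,\dots,N\}$, the two phases have lengths $\frac n2\mathbb E\,l_1+o(N)$ and $\frac n2\mathbb E\,l_2+o(N)$, uniformly in the run. So the exceptional block, if it is unbalanced, has length $o(N)$. Since $\Lambda_N/N$ has a positive limit, $\limsup_Nf_N(s)\le Ce(\lfloor s\rfloor)$, which proves \eqref{eq:tail}.

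Apply this bound with some $K''\in(K,K')$. For $s\ge s_0$ and large $N$, the domains of length at most $K''s/\Ab$ cover at least the fraction $K''/K'$ of the circle. Hence $N(s)\ge\Ab\Lambda_N/(K's)>8$, and all the weights exceed $s$. If $s$ is not a collapse time, \eqref{eq:randomlaw} follows from Corollary \ref{cor:sequence}. Otherwise we apply the corollary on both sides of $s$ and use the monotonicity of $\En$.
\end{proof}

\subsection{Comparison with the layer equations at fixed $\e$}
Let $F$ be even, and write $A=A_\pm$. For $\tau=0$, the layer equations of \cite{KO,BX,FLM2} are
\[
 h_i'=\frac{\alpha_{i+1}-\alpha_{i-1}}{4l_i}+\frac{\alpha_{i+2}-\alpha_i}{4l_{i+1}},\qquad \alpha_i:=\alpha(l_i),\qquad \alpha(l):=\bar\alpha\,e^{-Al/\e},
\]
where $\bar\alpha>0$ depends on $F$. In terms of the intercepts they read
\begin{equation}\label{eq:ode}
 2l_iz_i'=\alpha_{i+1}-\alpha_{i-1}.
\end{equation}
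Along \eqref{eq:ode}, the bounded quantity $\sum_i\int_{l_i}^\infty\alpha$ has derivative $\sum_il_iz_i'^2=\|\vt_t\|^2$. Hence, if a solution ceases to exist at a finite time, $\vt$ converges uniformly to the primitive of a pattern with fewer domains. We restart \eqref{eq:ode} from that pattern. This defines the evolution for all times and for all data, generic or not. We denote the number of domains at time $t$ by $\mathcal N(t)$.

For fixed $\e$, many domains of nearly equal length may shrink together, and Proposition \ref{prop:block} does not apply. A weaker bound survives, because the large oscillations of $\vt$ cannot decay. For even $n\ge2$ put
\[
 R_n(t):=\max\ \min_k\,(-1)^k\bigl(\vt(x_k,t)-\vt(x_{k+1},t)\bigr),
\]
where the maximum is over nondecreasing sequences with $x_{k+n}=x_k+\Lambda$. If $R_n(t)>0$, then $\mathcal N(t)\ge n$.

\begin{thm}\label{thm:ode}
If $R_n(0)\ge R>0$, then $\mathcal N(t)\ge n$ for $0\le t\le R^2e^{AR/2\e}/(4\bar\alpha)$.

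If the $N$ initial lengths are the first terms of an independent and identically distributed sequence with finite, nonzero variance, then there is $c>0$ such that, almost surely, for all $\e>0$ and $t\ge0$,
\[
 \liminf_{N\to\infty}\frac{\mathcal N(t)}N\ge\frac c{\bigl(1+\e\log(1+t)\bigr)^2}.
\]
\end{thm}
\begin{proof}
The function $R_n$ is continuous. Consider a time at which $R_n>0$, and among the optimal sequences choose one with the largest sum of the $n$ increments. For even $k$, the point $x_k$ then maximizes $\vt$ on $[x_{k-1},x_{k+1}]$; for odd $k$ it minimizes it. Take $k$ even, so that $x_k=h_i$ with $\sigma_i=+1$.

If $x_{k+1}=h_{i+1}$, then $l_{i+1}\ge R_n$. Otherwise $h_{i+2}<x_{k+1}$, so $\vt(h_{i+2})\le\vt(h_i)$, that is, $l_{i+2}\le l_{i+1}$. The same alternative holds on the left. In all cases,
\[
 \frac{\alpha_{i+2}}{l_{i+1}}\ge\frac{\alpha_{i+1}}{l_{i+1}}-\frac{\alpha(R_n)}{R_n},\qquad
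 \frac{\alpha_{i-1}}{l_i}\ge\frac{\alpha_i}{l_i}-\frac{\alpha(R_n)}{R_n}.
\]
The height of the corner is $y_i=\vt(h_i)=\frac12(z_{i+1}-z_i)$. By \eqref{eq:ode},
\[
 4y_i'=\frac{\alpha_{i+2}-\alpha_i}{l_{i+1}}+\frac{\alpha_{i-1}-\alpha_{i+1}}{l_i}
 \ge(\alpha_{i+1}-\alpha_i)\Bigl(\frac1{l_{i+1}}-\frac1{l_i}\Bigr)-\frac{2\alpha(R_n)}{R_n}.
\]
The product is nonnegative, because $\alpha(l)$ and $1/l$ are both decreasing. The minima satisfy the symmetric inequality. Following these corners, we see that the lower right derivative of $R_n$ is at least $-\alpha(R_n)/R_n$. Hence $R_n(t)\ge R/2$ for $t\le R^2/(4\alpha(R/2))$, which is the first claim.

In the random case, $\vt(h_{2k},0)$ is a centered random walk with finite, nonzero variance. For an integer $R$, divide it into stretches of $2R^2$ steps. By the central limit theorem there are $p>0$ and $R_0$ such that, for $R\ge R_0$, with probability at least $p$ the walk rises by at least $R$ in the first half of a stretch and falls by at least $R$ in the second. Take the midpoints of these stretches, and the minimum points of $\vt$ between consecutive ones. By the law of large numbers, almost surely and for every $R\ge R_0$, we get $R_n(0)\ge R$ with $n\ge pN/(2R^2)-o(N)$. It remains to choose $R=\lceil C(1+\e\log(1+t))\rceil$ with $C=\max\{R_0,2\sqrt{\bar\alpha},2/A\}$.
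\end{proof}

We do not know whether the exponent $2$ in Theorem \ref{thm:ode} can be replaced by $1$, as Theorem \ref{thm:random} suggests.

\end{document}
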